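\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Unified Nonlinear Analysis of Large Scale Perturbations in Generalized Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the large scale solution and the conserved quantity of
cosmological perturbations for exact solutions of $f(\phi,R)$ gravity with any
number of scalar fields.
The curvature, entropy and gravitational wave perturbations may have arbitrary
amplitude, and the data need not be analytic.
We prove that the solution exists along each comoving geodesic and follows a
homogeneous model, with an error bounded in terms of that model alone.
For an inflationary attractor the error is of order $(k/aH)^2$ at the initial
time, however many $e$-folds follow.
The scalar mode and the gravitational wave combine into one conserved
three-metric, whose determinant gives the nonlinear $\delta N$ formula with an
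error bound.
The gradient terms stay small when homogeneous perturbations grow more slowly
than $aH$, and an example shows that this threshold cannot be raised.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Models of the early universe are compared with observation through quantities
which stay constant outside the horizon.
For Lagrangians of the type $f(\phi,R)$, Hwang \cite{Hwang} showed that the
growing modes of the uniform-field curvature perturbation and of the
gravitational wave are such quantities.
His analysis is linear, covers the theories with one scalar degree of freedom,
and reaches the large scale solution by dropping the gradient term.
The linear theory was later extended to string corrections and to Horndeski and
degenerate theories \cite{linear}, and the constant modes were traced to a
symmetry \cite{Weinberg}.
Nonlinear and multi-field perturbations are treated by the separate universe
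approach and the $\delta N$ formula \cite{SB,deltaN}, which yield nonlinear
conservation laws in Einstein and generalized gravity \cite{nonlinear}.
The most general formulation we know includes shear and gravitational waves
\cite{TU}, and its range of validity under nonminimal coupling has recently been
examined at linear order \cite{HG}.

These nonlinear results rest on a formal expansion in spatial gradients.
They do not show that an exact solution exists for the required time, or that the
discarded terms stay small.
Those terms contain the highest derivatives, and a direct use of Cauchy stability
gives constants which grow exponentially with the number of $e$-folds.
The closest rigorous results we know are Ringstr\"om's future stability theorems
\cite{Ringstrom}.
They are local in space, and concern one field near a positive minimum of its
potential or near a power-law solution with an exponential potential;
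see also \cite{stability}.

Below we prove the separate universe approximation for the $f(\phi,R)$ class with
several fields and general potentials.
The gradient terms are bounded in (\ref{main}), the large scale solution is
(\ref{LS}), and the conserved quantity is given by
(\ref{Cdef},\ref{conserved}).
For the theories of \cite{Hwang} the result takes the form (\ref{onefield}).
The leading terms are those predicted in \cite{SB,deltaN,nonlinear,TU}.
What is new is the existence of the exact solution and the error bounds, whose
constants do not depend on the duration.

We take the action
\begin{equation}
 S=\int d^4x\sqrt{-\tilde g}\left[\tfrac12 f(\phi,\tilde R)
 -\tfrac12\omega_{AB}(\phi)\tilde g^{ab}\phi^A_{,a}\phi^B_{,b}-V(\phi)\right],
 \label{action}
\end{equation}
with smooth coefficients and $F\equiv\partial f/\partial\tilde R>0$.
Either $f$ is linear in $\tilde R$, or $\partial F/\partial\tilde R\neq0$.
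In the second case we express $\tilde R$ through $\phi$ and $F$, and count $\ln F$
as one more of the fields $\phi^A$.
In terms of $g_{ab}\equiv F\tilde g_{ab}$ the field equations are \cite{Maeda}
\begin{gather}
 R_{ab}={\cal G}_{AB}\phi^A_{,a}\phi^B_{,b}+Ug_{ab},\qquad
 D^a\phi^A_{,a}={\cal G}^{AB}U_{,B},
 \label{field}\\
 {\cal G}\equiv\frac{\omega_{AB}\,d\phi^Ad\phi^B}{F}+\frac32(d\ln F)^2,\qquad
 U\equiv\frac{F\tilde R-f+2V}{2F^2},\nonumber
\end{gather}
where $D_a$ is covariant in both spacetime and field space.
We assume that ${\cal G}$ is positive definite.
The action covers:
(A) the one-field theories of \cite{Hwang}, namely $f(R)$ gravity, scalar-tensor
theories, and dilaton or nonminimal couplings;
(B) generic $f(\phi,R)$ gravity, such as the Higgs-$R^2$ model, where $\phi$ and
$F$ are independent and the curvature perturbation need not be conserved;
(C) either of these with further scalar fields.

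We evolve in the synchronous gauge and pass to uniform-field slices only at the
end:
\begin{equation}
 ds^2=-dt^2+h_{ij}dx^idx^j,\qquad h_{ij}=e^{2N}\gamma_{ij},\qquad\det\gamma=1 .
 \label{metric}
\end{equation}
Let $e_0=\partial_t$ and $e_I=e^{-N}\hat e_I^i\partial_i$ be an orthonormal frame,
parallel along $e_0$, with $\det\hat e=1$.
Let $E(\phi)$ be an orthonormal frame for ${\cal G}$, and $\nabla U$ the gradient
of $U$ in that frame.
We define
\begin{equation}
 g(\nabla_Ie_0,e_J)=k_{IJ}=H\delta_{IJ}+\sigma_{IJ},\quad
 g(\nabla_Ie_J,e_K)=\epsilon_{JKL}n_{IL},\quad
 \dot\phi=E\pi,\quad e_I\phi=E\psi_I,
\end{equation}
where $\sigma$ is tracefree.
The usual $3+1$ evolution equations read
\begin{gather}
 \dot N=H,\qquad \partial_t\hat e_I=-\sigma_{IJ}\hat e_J,\qquad\dot\phi=E\pi,
 \label{transport}\\
 \dot k_{IJ}+3Hk_{IJ}-U\delta_{IJ}=\psi_I\cdot\psi_J-R^{(3)}_{IJ},\qquad
 D_t\pi+3H\pi+\nabla U=E^{-1}D^i\partial_i\phi ,
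 \label{ADM}
\end{gather}
with $D^i$ taken on the slice.
Setting the right-hand sides of (\ref{ADM}) to zero gives the
{\it homogeneous system}.
We do not impose the Friedmann constraint on it, because inhomogeneous data
satisfy that constraint only up to gradient terms.

We also need the equations in symmetric hyperbolic form.
Such forms are known for frame variables \cite{frames}, and we derive the one we
use.
Let $\simeq$ denote equality up to a quadratic form in $(k,n,\pi,\psi)$ whose
coefficients are polynomials in $E$, $E^{-1}$ and $\partial E/\partial\phi$.
Put $R_{abcd}=g(R(e_a,e_b)e_c,e_d)$,
$P_{IJ}=\frac14\epsilon_{IKL}\epsilon_{JK'L'}R_{KLK'L'}$ and
$B_{IJ}=\frac12\epsilon_{JKL}R_{0IKL}$.
The definition of the curvature gives
\[
 R_{0I0J}\simeq\dot k_{IJ},\qquad P_{IJ}\simeq\epsilon_{IKL}e_Kn_{LJ},\qquad
 B_{IJ}\simeq\dot n_{IJ},\qquad B_{JI}\simeq\epsilon_{IKL}e_Kk_{LJ},
\]
where the last relation uses $R_{0JKL}=R_{KL0J}$.
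Contracting the curvature tensor gives
\[
 R_{0I0J}+P_{IJ}=R_{IJ}-G_{00}\delta_{IJ},\qquad
 B_{IJ}-B_{JI}=-\epsilon_{IJK}R_{0K}.
\]
By (\ref{field}) both right-hand sides are $\simeq0$, since $U$ cancels in the
first.
Adding the scalar equation, and $[e_0,e_I]=-k_{IJ}e_J$ applied to $\phi$, we have
\begin{equation}
 \dot k_{IJ}+\epsilon_{IKL}e_Kn_{LJ}\simeq0,\quad
 \dot n_{IJ}-\epsilon_{IKL}e_Kk_{LJ}\simeq0,\quad
 \dot\pi-e_I\psi_I\simeq-\nabla U,\quad
 \dot\psi_I-e_I\pi\simeq0 .
 \label{maxwell}
\end{equation}
The principal part consists of three copies of Maxwell's equations and first
order wave equations, and so is symmetric.
We use (\ref{ADM}) and (\ref{maxwell}) only as identities obeyed by a solution of
(\ref{field}), so no question of constraint propagation arises.

Now fix one comoving geodesic, $x=0$, and a solution of the homogeneous system to
compare it with.
We mark this reference solution by bars and assume $\bar H>0$.
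Its $e$-fold number $\tau\equiv\bar N-\bar N(0)\in[0,T)$ serves as the time, with
$T=\infty$ allowed, and a prime denotes $\partial_\tau$.
The coordinates $x^i$ are scaled so that the data vary over a unit distance.
Then
\begin{equation}
 \mu(\tau)\equiv e^{-\bar N}/\bar H,\qquad \varepsilon\equiv\mu(0),
\end{equation}
measure the horizon in units of the wavelength; $\mu$ is the usual $k/aH$.
We collect the variables as
\[
 y\equiv(N,\hat e,\phi,k/\bar H,\pi/\bar H),\qquad
 \xi\equiv(n,\psi)/\bar H,\qquad u\equiv(y,\xi).
\]
The quantities $n$ and $\psi$ are $e^{-N}$ times expressions linear in the spatial
derivatives $\partial y$.
Thus, for all the theories (A)-(C), the equations take the unified forms
\begin{gather}
 y'=X(\tau,y)+{\cal S},\qquad
 {\cal S}=\mu^2\left(\Gamma_1\partial^2y+\Gamma_2\,\partial y\,\partial y\right),
 \qquad \xi=\mu\,\Gamma_0\partial y,
 \label{ode}\\
 u'=A^i(\tau,y)\partial_iu+Q(\tau,u).
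 \label{hyp}
\end{gather}
Here $y'=X$ is the homogeneous system, and the $\Gamma_l$ are functions of
$(\tau,y)$.
The $A^i$ are constant symmetric matrices contracted with
$\mu e^{\bar N-N}\hat e^i_I$.

We make two assumptions, both on the reference solution $\bar y$ alone.

(a) There are $0<r\le1$ and constants $M_j$ such that, for all $\tau<T$,
the components $\hat e$, $k/\bar H$, $\pi/\bar H$ of $\bar y$ are bounded by $M_0$.
Further, on the ball $|\phi-\bar\phi(\tau)|\le r$ the functions $E$, $E^{-1}$,
$U/\bar H^2$ and $\partial\ln F/\partial\phi$ are defined, and their
$\phi$-derivatives of order $j\ge0$ are bounded by $M_j$.

(b) The propagator of the linearized homogeneous system
$\delta y'=DX(\tau,\bar y)\delta y$ obeys
$|\Phi(\tau,s)|\le K_0e^{\beta(\tau-s)}$ for $s\le\tau$, with some $\beta\ge0$.

Assumption (a) says that masses and couplings are bounded in Hubble units.
It also bounds $\bar H'/\bar H=U/\bar H^2-3$.
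Hence, for $|y-\bar y|\le r$ and $|\xi|\le1$, the functions $X$, $\Gamma_l$,
$A^i/\mu$, $Q$ and their $u$-derivatives of each order are bounded uniformly in
$\tau$.
Our basic estimate is the following.

{\it (I) Assume (a) and (b), and fix $\beta_1>\beta$ and $M>0$.
There are an integer $m$ and constants $c,C>0$, depending on
$r,M_j,K_0,\beta,\beta_1,M$ but not on $T$, with the following property.
Take smooth data satisfying the constraints on $|x|\le1$, and suppose that}
\begin{equation}
 |\partial^jy(0,x)|\le M\ \ (1\le j\le m+1),\qquad |y(0,0)-\bar y(0)|<c,\qquad
 \mu e^{\beta_1\tau}\le c\ \ (\tau<T).
 \label{data}
\end{equation}
{\it Then the solution exists and is smooth in the gauge (\ref{metric}) near the
geodesic $x=0$ until $T$, or until $|y(\tau,0)-\bar y(\tau)|$ first reaches $c$.
During this time, on the geodesic,}
\begin{equation}
 |\partial^jy|\le Ce^{j\beta_1\tau}\ \ (j=1,2,3),\qquad
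 |\xi|^2+|{\cal S}|\le C\mu^2e^{2\beta_1\tau}.
 \label{main}
\end{equation}
The number $M$, which measures the amplitude of the perturbation, is arbitrary.

The proof estimates the first derivative by (\ref{ode}), a high derivative by
(\ref{hyp}), and those in between by interpolation.
This way of recovering lost derivatives comes from work on big bang formation
\cite{FRS}.
We apply it in a ball which shrinks as fast as the gradients may grow, so that
only one homogeneous solution is ever involved.

Put $\eta=(\beta_1-\beta)/4$ and $\lambda=\beta+2\eta$, so that
$\lambda+2\eta=\beta_1$.
Choose $c_0\le r$ with $K_0c_0\sup|D^2X|\le\eta$.
By Gronwall's inequality, the propagator of $\delta y'=DX(\tau,y)\delta y$ is then
at most $K_0e^{(\beta+\eta)(\tau-s)}$ along any curve $y(\tau)$ within $c_0$ of
$\bar y$.
Define
\begin{equation}
 C_1=K_0\left(M+\frac1\eta\right),\qquad
 p(\tau)=\frac{4(C_1+1)}{c_0}\,e^{\lambda\tau},
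\end{equation}
and work in the region $|x|\le1/p(\tau)$.
Suppose that on some time interval starting at $0$ the solution is smooth in this
region, that $|y(\tau,0)-\bar y|\le c$, and that throughout the region
\begin{equation}
 |y-\bar y|\le c_0,\qquad
 |\partial^jy|\le C_*e^{(j\lambda+\eta)\tau}\quad(j=1,2,3).
 \label{boot}
\end{equation}
We shall improve these bounds by a factor of two.
The constants are chosen in the order $m$, $C_*\ge1$, $c$.
Until the end of the proof, $C$ denotes constants independent of $C_*$ and $c$.

We begin with the first derivative.
From (\ref{ode},\ref{data},\ref{boot}),
\[
 |\xi|\le CC_*c,\qquad
 |\partial\xi|\le CC_*^2\mu e^{2(\lambda+\eta)\tau}\le CC_*^2c\,e^{\lambda\tau},
 \qquad
 |\partial{\cal S}|\le CC_*^3\mu^2e^{3(\lambda+\eta)\tau}
 \le CC_*^3c^2e^{\lambda\tau}.
\]
For small $c$ we thus have $|\xi|\le1$ and
$|\partial\xi|,|\partial{\cal S}|\le e^{\lambda\tau}$.
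A line of constant $x$ stays in the region toward the past.
Integrating $(\partial y)'=DX\,\partial y+\partial{\cal S}$ along it gives
\begin{equation}
 |\partial y|\le C_1e^{\lambda\tau},\qquad |\partial u|\le p .
 \label{first}
\end{equation}
Hence $|y-\bar y|\le c+C_1e^{\lambda\tau}/p\le c_0/2$ if $c\le c_0/4$.
This improves the first bound in (\ref{boot}).

Next let ${\cal E}^2=\sum_{|\alpha|=m}\int|\partial^\alpha u|^2d^3x$, taken over the
ball $|x|\le1/p$, and let $Y=1+{\cal E}/p^m$.
On the unit ball the Gagliardo-Nirenberg inequality \cite{Nirenberg} states that
\[
 \|\partial^iw\|_q\le C\|w\|_\infty^{1-\theta}
 \left(\|\partial^{m-1}w\|_2+\|w\|_\infty\right)^\theta
 \quad{\rm if}\quad i-\frac3q=\theta\left(m-\frac52\right),\quad
 \frac{i}{m-1}\le\theta<1 .
\]
We apply it to $w=\partial u$, rescale to the radius $1/p$, and use (\ref{first}).
For $m\ge6$ this gives
\begin{align}
 \|\partial^ju\|_{2(m-1)/(j-1)}&\le Cp^jY^{(j-1)/(m-1)} &&(1\le j\le m),
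 \label{GN1}\\
 \|\partial^ju\|_\infty&\le Cp^{\,j+3/(m-5/2)}\,Y &&(j=1,2,3),
 \label{GN2}
\end{align}
the cases $j=1$ and $j=m$ being trivial.
The ball has volume less than one.
So (\ref{GN1}) and H\"older's inequality give, for $1\le j_1,\dots,j_l\le m$ with
sum $J\le m-1+l$,
\begin{equation}
 \|\partial^{j_1}u\cdots\partial^{j_l}u\|_2\le Cp^JY^{(J-l)/(m-1)}.
 \label{product}
\end{equation}

Apply $\partial^\alpha$ to (\ref{hyp}), multiply by $\partial^\alpha u$, and
integrate over the ball.
The contributions to ${\cal E}'$ are of four kinds.
\begin{enumerate}
\item The boundary moves inward with speed $\lambda/p$, whereas
$|A^i|\le C\mu\le Cc/p$.
For small $c$ the boundary term is therefore nonpositive.
The same comparison shows that the boundary is spacelike.
\item Since $A^i$ is symmetric, integration by parts leaves $\partial_iA^i$, which
contributes at most $C\mu p\,{\cal E}$.
The commutator $[\partial^\alpha,A^i]\partial_iu$ is a sum of products
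(\ref{product}) with $J=m+1$, $l\ge2$ and coefficients $O(\mu)$.
Together these give at most $C\mu p^{m+1}Y\le Cc\,({\cal E}+p^m)$.
\item The term $DQ\,\partial^\alpha u$ gives at most $L_0{\cal E}$, where
$L_0=\sup|DQ|$ over $|y-\bar y|\le r$, $|\xi|\le1$.
It is essential that $L_0$ does not depend on $m$.
\item The rest of $\partial^\alpha Q$ is a sum of products (\ref{product}) with
$J=m$ and $l\ge2$.
By Young's inequality it gives at most
$Cp^mY^{(m-2)/(m-1)}\le{\cal E}+Cp^m$.
\end{enumerate}
For small $c$ we obtain
\begin{equation}
 {\cal E}'\le(L_0+2){\cal E}+Cp^m .
 \label{energy}
\end{equation}

We now fix $m\ge6$ with $m\lambda\ge L_0+3$ and $3\lambda/(m-5/2)\le\eta$.
Then $({\cal E}/p^m)'\le-{\cal E}/p^m+C$.
Also ${\cal E}(0)\le C$ by (\ref{ode},\ref{data}), so $Y\le C$.
By (\ref{GN2}), $|\partial^jy|\le C_2e^{(j\lambda+\eta)\tau}$ for $j\le3$, with
$C_2$ independent of $C_*$ and $c$.
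Taking $C_*=2\max(C_2,M,1)$, and then $c$ small, improves the second bound in
(\ref{boot}).
Both bounds hold strictly at $\tau=0$.

It remains to continue the solution.
On a finite interval where (\ref{boot}) holds, the same energy argument at each
higher order bounds every derivative of $u$, with constants that need not be small.
The solution therefore extends smoothly to the final closed ball, where it
satisfies the constraints.
Such data have a smooth development for a short time, unique up to isometry,
inside any ingoing spacelike boundary \cite{CB}.
The coordinates (\ref{metric}) continue into this development for a short time.
By continuity (\ref{boot}) persists for as long as claimed, and (\ref{main})
follows from (\ref{ode},\ref{boot}).
This proves (I).

We can now integrate the gradient terms.
Let $\Psi_{\tau,s}$ be the flow of the homogeneous system from $s$ to $\tau$.
Its sensitivity to initial conditions enters through two numbers $d$ and $\Lambda$.

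(c) For every $s$, the homogeneous solutions starting within $d$ of $\bar y(s)$
exist up to $T$, and $|D\Psi_{\tau,s}|\le\Lambda$ on that ball for $s\le\tau<T$.

With $c$ and $C$ from (I), define
\begin{equation}
 \Delta(\tau)\equiv\Lambda\left(|y(0,0)-\bar y(0)|
 +C\int_0^\tau\mu^2e^{2\beta_1s}ds\right).
 \label{Delta}
\end{equation}

{\it (II) Under the hypotheses of (I), assume (c) and $\Delta(T)<\min(c,d)$.
Then the solution exists along the geodesic for all $\tau<T$, and}
\begin{equation}
 |y(\tau,0)-\bar y(\tau)|\le\Delta(\tau),\qquad
 |\Psi_{\tau_1,\tau}(y(\tau,0))-\bar y(\tau_1)|\le\Delta(\tau)
 \quad(\tau\le\tau_1<T).
 \label{LS}
\end{equation}
Indeed, as long as $|y-\bar y|<\min(c,d)$ on the geodesic, Alekseev's variation of
constants formula \cite{Alekseev} gives
\[
 \frac{d}{ds}\Psi_{\tau_1,s}(y(s,0))=D\Psi_{\tau_1,s}\,{\cal S}(s,0).
\]
Integrating from $0$ to $\tau$ and using (\ref{main}) gives the second inequality.
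The first is the case $\tau_1=\tau$, and it shows that $|y-\bar y|$ never reaches
$\min(c,d)$.

During inflation $\mu\le C\varepsilon e^{-\kappa\tau}$ with $\kappa>0$.
If $\beta<\kappa$ we choose $\beta_1$ between the two.
For $|y(0,0)-\bar y(0)|=O(\varepsilon^2)$ we then have
\begin{equation}
 \Delta(\tau)\le C\Lambda\varepsilon^2\qquad{\rm for\ all}\ \tau<T .
 \label{uniform}
\end{equation}
Any point may be taken as $x=0$, with the homogeneous solution launched from its
own data as $\bar y$.
The histories at distant points need not resemble one another.

We turn to the conserved quantity.
Let $\chi$ be one of the fields, and consider the uniform-field slice
$\chi=\chi_f$.
From the exact values of $y$ at a spacetime point $(t,x)$, follow the homogeneous
system to this slice.
Let ${\cal N}$ be the number of $e$-folds elapsed, $F_f$ the final value of $F$,
and ${\cal I}=\int e^{-3[N(t_1)-N(t)]}dt_1$ over the same path.
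These are functions of the local $(\phi,\pi,H)$ only, since those variables form a
closed subsystem.
We define
\begin{equation}
 {\cal C}_{ij}(t,x)\equiv F_f^{-1}e^{2{\cal N}}\,
 h_{il}\left[\exp(2{\cal I}\sigma)\right]^l{}_j .
 \label{Cdef}
\end{equation}
The homogeneous system has $\sigma^i{}_j\propto e^{-3N}$ and
$\dot\gamma=2\gamma\sigma$.
Thus ${\cal C}_{ij}$ is the value of $h_{ij}/F$ which that system predicts on the
slice.
We write $\bar{\cal C}_{ij}$ for its constant value on $\bar y$, and
$\tilde h^f_{ij}$ for the metric which the exact $\tilde g_{ab}$ induces on the
slice.

{\it (III) Under the hypotheses of (II), let $\bar y$ cross $\chi=\chi_f$ at
$\tau_f\in[1,T-1)$ with $|\bar\chi'|\ge v$, where $0<v\le1$.
Put $\Delta_f=\Delta(\tau_f+1)$.
If $\Delta_f/v^2$ is small enough, the geodesic crosses the exact slice near
$\tau_f$, and the slice is spacelike there.
With ${\cal C}_{ij}$ referring to the crossing near $\tau_f$, we have at $x=0$}
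\begin{equation}
 {\cal C}_{ij}(\tau)=\bar{\cal C}_{ij}\left[1+O(\Delta_f/v)\right]
 \quad(0\le\tau\le\tau_f-1),\qquad
 \tilde h^f_{ij}=\bar{\cal C}_{ij}\left[1+O(\Delta_f/v^2)\right].
 \label{conserved}
\end{equation}
{\it The errors are relative errors of quadratic forms, and the constants depend
only on the quantities listed in (I).}

To prove this, note that $\chi'$ is a Lipschitz function of $y$ and that
$\bar\chi''$ is bounded.
By (\ref{LS}), both the exact curve $y(\cdot,0)$ and the homogeneous curve launched
from $y(\tau,0)$ lie within $\Delta_f$ of $\bar y$ on $[\tau_f-1,\tau_f+1]$.
Both therefore have $|\chi'|\ge v/2$ in a window about $\tau_f$ whose width is a
fixed small multiple of $v$.
Each crosses $\chi_f$ exactly once in that window, within $C\Delta_f/v$ of
$\tau_f$.
Since $N'$, $\hat e'$ and $(\ln F)'$ are bounded, $h_{ij}/F$ at either crossing
equals $\bar{\cal C}_{ij}[1+O(\Delta_f/v)]$.
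The exact slice is locally a graph $t(x)$ with $t_{,i}=-\chi_{,i}/\dot\chi$, so
$\tilde h^f_{ij}=(h_{ij}-t_{,i}t_{,j})/F$.
The last term has relative size at most $C|\xi|^2/v^2$.
Finally $\mu'/\mu$ is bounded, so (\ref{main}) gives
$|\xi|^2\le C\int_{\tau_f-1}^{\tau_f}\mu^2e^{2\beta_1s}ds\le C\Delta_f$ at the
crossing.
This proves (III).

The nonlinear curvature perturbation on the slice is
$\zeta\equiv\frac16\ln\det\tilde h^f$, up to an additive constant.
The determinant of (\ref{conserved}) gives
\begin{equation}
 \zeta=\left[N+{\cal N}-\tfrac12\ln F_f\right]_{t=0}+O(\Delta_f/v^2).
 \label{dN}
\end{equation}
This is the $\delta N$ formula, now with a bound on its error.
The unimodular part of (\ref{conserved}) describes the gravitational wave.
Its constant part is the growing mode.
The factor $\exp(2{\cal I}\sigma)$ is the nonlinear form of the decaying mode of
\cite{Hwang}, because $dt/a^3=d\tilde t/(\tilde a^3F)$.

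Data to which these results apply can be written down exactly.
Take any Riemannian metric ${\cal C}^0_{ij}(x)$, a constant $H>0$, and any profile
$\phi(x)$ with values in a hypersurface of field space on which $U<3H^2$.
Put
\begin{equation}
 h_{ij}=a_0^2\,{\cal C}^0_{ij},\qquad\sigma=0,\qquad
 |\pi|^2=6H^2-2U+R^{(3)}-|\psi|^2,
 \label{exactdata}
\end{equation}
with $\pi$ normal to the hypersurface.
The last relation is the energy constraint, and the momentum constraint holds
because $\pi\cdot\psi_I=0$.
As $a_0\to\infty$ we have $\varepsilon\to0$, and the derivative bounds in
(\ref{data}) hold uniformly.
The momentum $\pi$ differs from its limit by $O(\varepsilon^2)$.
Neither the metric nor the entropy profile has to be small.

We next verify (b) and (c) in concrete models.
The variables $q=(\phi,k/\bar H,\pi/\bar H)$ obey a closed homogeneous subsystem.
Call $\bar y$ an {\it attractor} if (a) holds and the linearization of this
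subsystem has a propagator bounded by $K_1e^{-2\nu(\tau-s)}$ with $\nu>0$.
For small $d$, Gronwall's inequality shows that a solution starting within $d$ of
$\bar y(s)$ has $|q-\bar q|\le K_1d\,e^{-\nu(\tau-s)}$.
Its own $q$-propagator is likewise at most $K_1e^{-\nu(\tau-s)}$.
The shear $\bar\sigma/\bar H$ itself solves the linearized equations, so
$\int|\sigma|\bar H^{-1}d\tau$ is bounded on all these solutions.
Integrating $N'=H/\bar H$ and $\hat e'=-\sigma\hat e/\bar H$ then bounds the
remaining components of $D\Psi$.
Thus an attractor satisfies (b) with $\beta=0$, and (c) with $d$ and $\Lambda$
independent of $T$.

In class (A) the attractor property follows from a simple condition on the
background.
Normalize the field so that ${\cal G}=1$, take a flat FLRW solution satisfying (a),
and omit the bars.
Suppose that $v^2\le2\epsilon_H\le6-v^2$ for some $0<v\le1$, where
\begin{equation}
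 2\epsilon_H\equiv\frac{\pi^2}{H^2}
 =\frac{\omega\phi_{,\tilde t}^2+3F_{,\tilde t}^2/2F}
 {F\left(\tilde H+F_{,\tilde t}/2F\right)^2}.
\end{equation}
This is the ratio $z^2/z_g^2$ of the scalar and tensor weights in \cite{Hwang}.
Put ${\cal H}=3H^2-\frac12\pi^2-U$ and $Z=\delta H+\frac12\pi\delta\phi$.
Linearizing $\dot H=U-3H^2$ and $\dot\pi=-3H\pi-U_{,\phi}$, and using
$\dot H=-\pi^2/2$ on the background, we find
\[
 \delta\dot{\cal H}=-6H\delta{\cal H},\qquad
 \dot Z=-3HZ-\tfrac12\delta{\cal H},\qquad
 \frac{d}{dt}\frac{\delta\phi}{\pi}=\frac{6HZ-\delta{\cal H}}{\pi^2}.
\]
For $q_1=\delta{\cal H}/H^2$, $q_2=Z/H$ and $q_3=H\delta\phi/\pi$ these become
\begin{equation}
 q_1'=-2(3-\epsilon_H)q_1,\qquad
 q_2'=-(3-\epsilon_H)q_2-\tfrac12q_1,\qquad
 q_3'=-\epsilon_Hq_3+\frac{6q_2-q_1}{2\epsilon_H},
\end{equation}
while $\delta\sigma/H$ decays at the rate $3-\epsilon_H$.
The system is triangular, its coefficients are bounded, and its diagonal entries
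are at most $-v^2/2$.
The map from $(\delta\phi,\delta H/H,\delta\pi/H)$ to $(q_1,q_2,q_3)$ and its
inverse are bounded.
Hence the background is an attractor.

Now take the data (\ref{exactdata}) with the background values of $\phi$ and $H$.
Since $|\phi'|\ge v$, (III) applies to every uniform-field slice with
$1\le\tau<T-1$, and gives
\begin{equation}
 \tilde h_{ij}\big|_{\delta\phi=0}
 =\tilde a^2\,{\cal C}^0_{ij}(x)\left[1+O\left(\varepsilon^2
 +\int_0^{\tau+1}\mu^2e^{2\beta_1s}ds\right)\right].
 \label{onefield}
\end{equation}
Here $\beta_1>0$ is arbitrary, and it is sufficient that $\mu e^{2\beta_1\tau}$
stay below a small constant.
Neither slow roll nor a special form of the potential is needed.
If $\epsilon_H\le1-\kappa$, the error is $O(\varepsilon^2)$ for all time.
A later decelerating stage is also covered, until $\mu$ has climbed back to a small
multiple of $e^{-2\beta_1\tau}$.
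When ${\cal C}^0_{ij}$ is linearized about $\delta_{ij}$, its scalar and tensor
parts are the coefficients $C({\bf x})$ and $C_g({\bf x})$ of \cite{Hwang}.

For classes (B) and (C) we give two applications.
First, let a homogeneous solution converge to the de Sitter solution at a
nondegenerate positive minimum of $U$.
The matrix of the linearized $q$-system tends to one with eigenvalues $-6$, $-3$
and the roots $\ell$ of $\ell^2+3\ell+m_A^2/H^2=0$, where $m_A^2>0$ are the squared
masses.
All have negative real part.
The solution is therefore an attractor, whatever turns it makes on the way, and
(\ref{uniform}) holds with $T=\infty$.

Second, consider slow roll with light fields, where the entropy modes need not
decay.
Assume (a), and let $|\pi|/H$, $|\sigma|/H$, $|U/H^2-3|$, $|U_{,A}|/H^2$ and
$|U_{,AB}|/H^2$ be at most $s_0$ on $\bar y$.
Up to $O(s_0)$, the linearized system damps $\delta H/\bar H$,
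$\delta\sigma/\bar H$ and $\delta\pi/\bar H$ at the rates $6$, $3$ and $3$.
To the same accuracy $\delta N$, $\delta\hat e$ and $\delta\phi$ are their
integrals with bounded coefficients.
This truncated system has a bounded propagator.
Hence (b) holds with $\beta=O(s_0)$, while $\kappa=1-O(s_0)$, so $\beta<\kappa$
for small $s_0$.
A bounded number of $e$-folds without slow roll, as at the end of inflation,
changes only the constants.

To obtain (c) in this case, let $1\le T<\infty$, and let $\Lambda_0=\sup|\Phi|$ be
the largest amplification found in linear theory.
A homogeneous solution starting within $d$ of $\bar y$ obeys
\[
 \sup|y-\bar y|\le\Lambda_0d+C\Lambda_0T\sup|y-\bar y|^2 .
\]
For $d$ a small multiple of $1/(\Lambda_0^2T)$, it therefore stays within
$2\Lambda_0d$ of $\bar y$.
Gronwall's inequality then gives (c) with $\Lambda=2\Lambda_0$.
Thus the multi-field formula (\ref{dN}) holds with error
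$O(\Lambda_0\varepsilon^2/v^2)$ as soon as this quantity and
$\Lambda_0^3T\varepsilon^2$ are small.
The wavelength need only exceed the horizon by a power of the number of $e$-folds
and of the linear amplification.

Finally we show that the exponents are the correct ones.
The power $\varepsilon^2$ cannot be raised.
In a curved FLRW model the term $R^{(3)}_{IJ}$ in (\ref{ADM}) already displaces
$y$ by that amount within a fixed short time.

For the condition $\beta<\kappa$, take one canonical field with
$U=3W^2-2W_{,\phi}^2$ and $W=1-\beta\phi^2/4$, in the Hamilton-Jacobi form of
\cite{SB}.
Let $\bar y$ be de Sitter space at $\phi=0$.
Then $\kappa=1$, $U_{,\phi\phi}(0)=-\beta(\beta+3)$, and (b) holds with this
$\beta$.
The data
\[
 h=\varepsilon^{-2}\left[dx_1^2+\cos^{4/3}\!\big(\sqrt{3/8}\,x_1\big)
 (dx_2^2+dx_3^2)\right],\quad
 \phi=x_1,\quad\pi=\beta\phi,\quad H=W,\quad\sigma=0
\]
have $R^{(3)}=|\psi|^2=\varepsilon^2$ and $-2\partial H=\pi\partial\phi$, so they
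satisfy the constraints exactly.
By reflection symmetry and uniqueness, $\phi=\pi=0$ on the geodesic $x=0$.
There
\[
 H'=3-3H^2+O(|{\cal S}|),\qquad\sigma'=-3H\sigma+O(|{\cal S}|),\qquad
 \phi_{,1}''+3H\phi_{,1}'-\beta(\beta+3)\phi_{,1}=O(|\partial{\cal S}|).
\]
Let $\beta>1$ and $\beta_1=\beta+\delta$, and define $T$ by
$\varepsilon e^{(\beta-1+2\delta)T}=c_1$ with $c_1$ small.
By (\ref{ode},\ref{main}), both $\int|{\cal S}|d\tau$ and
$\int e^{-\beta\tau}|\partial{\cal S}|d\tau$ are $O(c_1^2)$.
The first two equations then make $|y-\bar y|$ and $\int|H-1|d\tau$ of order
$c_1^2$, so (I) applies up to $T$.
The third gives $\phi_{,1}=e^{\beta\tau}[1+O(c_1^2)]$.

The gradient $|\psi|/H$ therefore grows like $\varepsilon e^{(\beta-1)\tau}$.
It reaches the order $\varepsilon^{2\delta/(\beta-1+2\delta)}$, which is an
arbitrarily small power of $\varepsilon$.
So $\beta_1$ in (\ref{main}) cannot be taken below $\beta$, and for $\beta>\kappa$
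the gradient terms need not remain $O(\varepsilon^2)$.
In this example the threshold is $U_{,\phi\phi}=-4H^2$.

Our results are classical, and we have not evaluated the constants numerically.
Assumption (a) excludes a long stage of oscillations with frequency growing without
bound relative to $H$, and the use of (\ref{field}) excludes Horndeski theories
that have no Einstein frame.
Within the class (\ref{action}), conditions (a)-(c) allow the validity of the large
scale solution for the full field equations to be checked from the homogeneous
equations alone.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{Hwang}
 J. Hwang, {\it Unified analysis of cosmological perturbations in generalized
 gravity}, Phys. Rev. D {\bf 53}, 762 (1996).
\bibitem{linear}
 J. Hwang and H. Noh, Phys. Rev. D {\bf 71}, 063536 (2005);
 T. Kobayashi, M. Yamaguchi and J. Yokoyama, Prog. Theor. Phys. {\bf 126}, 511
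 (2011);
 D. Langlois, M. Mancarella, K. Noui and F. Vernizzi, JCAP 05 (2017) 033.
\bibitem{Weinberg}
 S. Weinberg, Phys. Rev. D {\bf 67}, 123504 (2003).
\bibitem{SB}
 D. S. Salopek and J. R. Bond, Phys. Rev. D {\bf 42}, 3936 (1990).
\bibitem{deltaN}
 A. A. Starobinsky, JETP Lett. {\bf 42}, 152 (1985);
 M. Sasaki and E. D. Stewart, Prog. Theor. Phys. {\bf 95}, 71 (1996);
 D. Wands, K. A. Malik, D. H. Lyth and A. R. Liddle, Phys. Rev. D {\bf 62},
 043527 (2000);
 N. S. Sugiyama, E. Komatsu and T. Futamase, arXiv:1208.1073.
\bibitem{nonlinear}
 D. H. Lyth, K. A. Malik and M. Sasaki, JCAP 05 (2005) 004;
 A. Naruko and M. Sasaki, Class. Quantum Grav. {\bf 28}, 072001 (2011);
 J.-O. Gong, J. Hwang, W. I. Park, M. Sasaki and Y.-S. Song, JCAP 09 (2011) 023;
 Y. Takamizu and T. Kobayashi, arXiv:1301.2370.
 An exact covariant identity is given by D. Langlois and F. Vernizzi,
 Phys. Rev. Lett. {\bf 95}, 091303 (2005); for scalar fields it has a source term
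 which must still be estimated.
\bibitem{TU}
 T. Tanaka and Y. Urakawa, arXiv:2101.05707.
 For anisotropic backgrounds see also D. Saito and A. Naruko, arXiv:2607.11814.
\bibitem{HG}
 H. Holland and J. Grain, arXiv:2609.34788.
\bibitem{Ringstrom}
 H. Ringstr\"om, Invent. Math. {\bf 173}, 123 (2008);
 Commun. Math. Phys. {\bf 290}, 155 (2009).
\bibitem{stability}
 G. Fournodavlos, arXiv:2104.03771; L. Bernhardt, arXiv:2508.15303.
\bibitem{Maeda}
 K. Maeda, Phys. Rev. D {\bf 39}, 3159 (1989).
\bibitem{frames}
 F. B. Estabrook, R. S. Robinson and H. D. Wahlquist, arXiv:gr-qc/9703072;
 L. T. Buchman and J. M. Bardeen, arXiv:gr-qc/0301072.
 For the synchronous gauge with a parallel frame, see G. Fournodavlos and
 J. Smulevici, arXiv:2006.01498.
\bibitem{FRS}
 I. Rodnianski and J. Speck, J. Eur. Math. Soc. {\bf 24}, 167 (2022);
 G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. {\bf 36}, 827
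 (2023).
\bibitem{Nirenberg}
 L. Nirenberg, Ann. Scuola Norm. Sup. Pisa {\bf 13}, 115 (1959).
\bibitem{CB}
 Y. Four\`es-Bruhat, Acta Math. {\bf 88}, 141 (1952);
 Y. Choquet-Bruhat, {\it General relativity and the Einstein equations}
 (Oxford, Oxford University Press, 2009).
 For a closed ball one extends the data smoothly, without regard to the
 constraints, and solves the reduced equations in wave gauge.
 The full equations then hold in the domain of dependence of the ball.
\bibitem{Alekseev}
 V. M. Alekseev, Vestnik Moskov. Univ. Ser. I Mat. Mekh. No. 2, 28 (1961).
\end{thebibliography}

\end{document}
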